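\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\I}{\mathbb I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title[Carriers of minimal dimension]{Carriers of minimal dimension and homological general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{\v{C}ech carriers, homological $Z_n$-sets, general position, light maps, strongly infinite-dimensional spaces, Hilbert cube manifolds}
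\subjclass{Primary 57N20, 55M10; Secondary 54F45, 55M15}

\begin{abstract}
Let $X$ be a locally compact separable metrizable space whose rational local homology vanishes in degrees $\le n+1$. We prove that every rational $n$-dimensional homology class of an open pair in $X$ is carried by a compactum of dimension $\le n$. No assumption is made on the dimension of $X$. It follows that trivial local homology implies the disjoint \v{C}ech carriers property over $\Q$, which solves the rational form of the Daverman--Walsh problem. It also follows that every compact $AR$ whose points are $Z$-sets is strongly infinite-dimensional, which answers a question of Banakh, Cauty and Karassev. For finite-dimensional $X$ the carrier theorem holds with arbitrary coefficients; in general it fails for integral ones.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are separable and metrizable (auxiliary cell complexes excepted) and maps are continuous. We write $H_*$ for singular homology, $\I$ for $[0,1]$ and $G$ for an abelian group.

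General position in a manifold rests on the fact that an $n$-cycle can be moved onto an $n$-dimensional set. In an arbitrary $ANR$ the image of a simplex may be infinite-dimensional, and there is neither a triangulation nor a duality theorem to thin it out. This is the main obstacle to recognizing Hilbert cube manifolds by their local homology. Building on Toru\'nczyk's theorem \cite{to}, Daverman and Walsh \cite{dw} proved that a locally compact $ANR$ is a Hilbert cube manifold if and only if it has the disjoint disks property and the \emph{disjoint \v{C}ech carriers property}: any two integral homology classes of open pairs are carried by disjoint compacta. The second property forces $H_*(X,X\setminus\{x\})=0$ for all $x$. Whether the converse holds is a long-standing problem, which we call the Daverman--Walsh problem.

The known criteria, such as those in \cite{br}, \cite[Corollary 4]{bv2} and \cite{kv}, assume in one form or another that cells can be moved onto thin sets. Banakh and Valov \cite{bv1} studied instead the $AP(n,0)$-spaces, in which maps of $\I^n$ are homotopically approximated by $0$-dimensional maps. They showed that an $ANR$ having this property for all $n$ has trivial local homology \cite[Theorem 6.6]{bv1}, and asked whether such a compact $AR$ with the disjoint disks property is the Hilbert cube. Little was known without a thinness assumption. For example, a compact $AR$ whose points are $Z$-sets is not a $C$-space \cite[Section 13]{bck}, but it was open whether it is strongly infinite-dimensional \cite[Problem 13.4]{bck}.

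We show that over the rationals thin carriers always exist.

\begin{thm}\label{main}
Let $n\ge1$ and let $p\colon X\to Y$ be a map from a locally compact space all of whose fibers are $G$-homological $Z_{n+1}$-sets in $X$. Suppose that either $G=\Q$ or $\dim Y<\infty$. Then, for every open pair $(U,V)$ in $X$, every $z\in H_n(U,V;G)$ has a carrier $(F,F_0)$ with $\dim p(F)\le n$. Moreover, $F$ can be chosen to miss any given countable union of $G$-homological $Z_n$-sets.
\end{thm}

Here a closed set $A\subset X$ is a \emph{$G$-homological $Z_k$-set} if $H_j(U,U\setminus A;G)=0$ for all open $U\subset X$ and all $j\le k$. We omit $G$ when $G=\Z$. For a point $x$ the condition means that $H_j(X,X\setminus\{x\};G)=0$ for $j\le k$. A compact pair $(F,F_0)\subset(U,V)$ is a \emph{carrier} of $z$ if $z$ lies in the image of
$$\varprojlim H_n(U',V';G)\to H_n(U,V;G),$$
where $(U',V')$ runs over the open neighborhoods of $(F,F_0)$ in $(U,V)$. If $X$ is an $ANR$, this limit is the \v{C}ech group $\check H_n(F,F_0;G)$, so $(F,F_0)$ is a \v{C}ech carrier in the sense of \cite{dw}.

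Taking $p$ to be the identity, we obtain the general position theorem one expects from Euclidean space. Its range is optimal, as $\R^{n+m}$ shows.

\begin{thm}\label{gp}
Let $n,m\ge0$ and let every point of a locally compact space $X$ be a $G$-homological $Z_{n+m}$-set, where either $G=\Q$ or $\dim X<\infty$. Then any classes $z\in H_n(U,V;G)$ and $w\in H_m(U',V';G)$ of open pairs in $X$ are represented by singular cycles with disjoint supports.
\end{thm}

\begin{thm}\label{nil}
Let $X$ be locally compact with $H_*(X,X\setminus\{x\};\Q)=0$ for all $x\in X$. Then:
\begin{enumerate}
\item $X$ has the disjoint \v{C}ech carriers property over $\Q$. For any two integral classes $z,w$ of open pairs there is $k\ge1$ such that $kz$ and $kw$ are represented by cycles with disjoint supports.
\item Every non-empty open subset of $X$ contains a strongly infinite-dimensional compactum.
\end{enumerate}
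\end{thm}

The first item solves the rational form of the Daverman--Walsh problem, and the second answers the question from \cite{bck} quoted above. Both apply to every locally compact $ANR$ which is $AP(n,0)$ for all $n$. Here are three more consequences. In the last one, $\overline{DD}^{\{n,m\}}$ means that maps of $\I^n$ and $\I^m$ can be approximated by maps with disjoint images.

\begin{cor}\label{product}
The Hilbert cube is not the product of two weakly infinite-dimensional compacta.
\end{cor}

\begin{cor}\label{light}
The image of any $0$-dimensional map of $\I^d$ contains an $n$-dimensional compactum for every $n\le d-2$. In particular, so does every non-empty $AP(d,0)$-space.
\end{cor}

\begin{cor}\label{dd}
Let $n,m\ge2$ and let $X$ be a finite-dimensional locally compact $ANR$ with the disjoint disks property. If every point of $X$ is a homological $Z_{n+m}$-set, then $X\in\overline{DD}^{\{n,m\}}$.
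\end{cor}

The integral Daverman--Walsh problem, and with it the question from \cite{bv1}, is not settled here. We show that the remaining obstruction consists of torsion (Proposition \ref{dense}). We also show that the coefficient restriction in Theorem \ref{main} cannot be dropped, and that $Z_{n+1}$ cannot be weakened to $Z_n$ (Proposition \ref{sharp}).

To prove Theorem \ref{main} we attach to each $y\in Y$ the space of all ways of pushing $z$ off $p^{-1}(y)$, and look for sections of the fiberwise join of these spaces with $S^n$. The use of fiberwise joins goes back to Schwarz \cite{sch}. Our Proposition \ref{ext} is a version with variable fibers of Dranishnikov's generalized Eilenberg--Borsuk theorem \cite{dr2}, \cite{dd}, which treats a constant fiber. Over an infinite-dimensional base, obstruction theory does not terminate. The point is that rationally the join is assembled from \emph{direct sums} of linear pieces, by theorems of Milnor--Moore and Quillen, and a section over a compactum involves only finitely many summands.

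Section 2 collects what we need about sheaves. In Section 3 we prove that sections of the join extend, and in Section 4 we deduce Theorem \ref{main}. Section 5 contains the applications and Section 6 the examples.

\section{Preliminary results about soft sheaves}

In this section $T$ is a compactum. A \emph{presheaf} is a contravariant functor from the open subsets of $T$ to spaces or to spectra. Limits, colimits and fibers are understood in the homotopical sense. Chain complexes and simplicial abelian groups are regarded as Eilenberg--MacLane spectra. A spectrum is \emph{$k$-connective} if its homotopy groups vanish in degrees $<k$, and \emph{connective} if this holds with $k=0$.

A \emph{sheaf} is a presheaf satisfying descent for open covers, as in \cite{lu}, and $a\mathcal P$ is the sheaf associated with a presheaf $\mathcal P$. For a closed set $A\subset T$ put $\F(A)=\colim_{W\supset A}\F(W)$. The stalk at $y$ is $\F(\{y\})$. When $T$ is infinite-dimensional, a stalkwise equivalence of sheaves need not be an equivalence. We use only the following standard facts.

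\begin{itemize}
\item[(S1)] The functor $a$ preserves stalks and commutes with colimits, finite limits, $\Omega^\infty$ and smash products. If a presheaf of spectra $\mathcal P$ has zero stalks and its values are uniformly bounded above, then $a\mathcal P=0$ \cite[\S\S6.2.2, 6.5.2]{lu}.
\item[(S2)] Sheaves are the same as contravariant functors on the closed subsets of $T$ such that $\F(\emptyset)\simeq *$,
$$\F(A\cup B)\simeq\F(A)\times_{\F(A\cap B)}\F(B),$$
and $\F(A)$ is the colimit of the values of $\F$ on the closed neighborhoods of $A$ \cite[Theorem 7.3.4.9]{lu}.
\item[(S3)] For a space $\mathbf E$ over $T$, the maps $W\times\Delta^q\to\mathbf E$ over $T$ are the simplices of a sheaf $\Gamma_{\mathbf E}$. For $\mathbf E=T\times S^n$ this is the sheaf associated with the constant presheaf $S^n$ \cite[\S7.1]{lu}.
\item[(S4)] If $\dim T\le d$ and the stalks of $\F$ are $(d-1)$-connected, then $\F(T)\ne\emptyset$ \cite[Theorem 7.2.3.6]{lu}.
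\end{itemize}

By (S2), a sheaf restricts to a sheaf on any closed set, and colimits of sheaves of spectra are computed on each closed set separately. Moreover, if $A\mapsto\colim_{W\supset A}\mathcal P(W)$ has the properties in (S2), then this functor is $a\mathcal P$.

Call a sheaf of spaces $\F$ \emph{soft} if $\pi_0\F(T)\to\pi_0\F(A)$ is onto for every closed $A\subset T$. A soft sheaf has a global section, and its restrictions to closed sets are soft.

\begin{lem}\label{soft}
Let $\F$ be a sheaf of spaces on $T$.
\begin{enumerate}
\item If every point has a closed neighborhood on which $\F$ is soft, then $\F$ is soft.
\item Let $\F'\to\F\to\F''$ be a fiber sequence of pointed sheaves such that $\F'$ and $\F''$ are soft and $\F''$ has connected stalks. Then $\F$ is soft.
\item If $\F$ is pointed, has connected stalks and $\Omega\F$ is soft, then $\F(B)$ is connected for every closed $B$. In particular, $\F$ is soft.
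\item If $\dim T\le d$ and the stalks of $\F$ are $(d-1)$-connected, then $\F$ is soft.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cover $T$ by closed sets $B_1,\dots,B_k$ on which $\F$ is soft. Given a section over a closed set $A$, extend its restriction to $A\cap B_1$ over $B_1$. By (S2) the two sections glue to one over $A\cup B_1$. Continue with $B_2,\dots,B_k$.

For (2) and (3), consider any fiber sequence $\F'\to\F\to\F''$ in which $\F'$ is soft and $\F''$ has connected stalks. For $t\in\F''(B)$ let $\F^t$ be the fiber of $\F|B\to\F''|B$ over $t$. Since $t$ is locally homotopic to the base point, $\F^t$ is locally equivalent to $\F'$. So $\F^t$ is soft by (1).

In the situation of (2), let $s\in\F(A)$ and extend the image of $s$ to $t\in\F''(T)$. Then $s$ defines a section of $\F^t$ over $A$, which extends over $T$. To get (3), apply the observation to $\Omega\F\to *\to\F$: for each $t\in\F(B)$ the sheaf of paths from the base point to $t$ has a section over $B$.

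(4) For $s\in\F(A)$, consider the sheaf whose value on $B$ is the fiber of $\F(B)\to\F(B\cap A)$ over $s$. Its stalks are contractible on $A$ and are those of $\F$ elsewhere. Apply (S4).
\end{proof}

For a sheaf of spectra $\K$ and closed sets $A\subset B$, let $\K(B,A)$ be the fiber of $\K(B)\to\K(A)$. We call $\K$ \emph{positive} if all the spectra $\K(B,A)$ are connective. In this case $\Omega^\infty\K$ is soft, because $\pi_{-1}\K(T,A)=0$.

\begin{lem}\label{pos}
\begin{enumerate}
\item Positive sheaves are closed under colimits, retracts and extensions.
\item If $\K$ is positive and $\mathcal L$ has connective stalks, then $\K\wedge\mathcal L$ is positive.
\item If $\dim T\le d$ and $\K$ has $d$-connective stalks, then $\K$ is positive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Colimits are computed on each closed set, and connective spectra are closed under these operations.

(2) By (S1), $\mathcal L$ is associated with the presheaf of connective covers $W\mapsto\tau_{\ge0}\mathcal L(W)$. That presheaf is built by colimits from the presheaves $\mathbb S_O$, where $O\subset T$ is open and $\mathbb S_O(W)$ is the sphere spectrum if $W\subset O$ and zero otherwise. So, by (1), we may assume that $\mathcal L=a\mathbb S_O$. Then $\K\wedge\mathcal L$ is the extension by zero of $\K|O$, and
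$$(\K\wedge\mathcal L)(B,A)\simeq\K\big(B,A\cup(B\setminus O)\big).$$

(3) Fix $A\subset B$ and $j\ge1$. The sheaf $B'\mapsto\Omega^\infty\Sigma^j\K(B',B'\cap A)$ on $B$ has $d$-connected stalks. By Lemma \ref{soft}(3),(4), its value on $B$ is connected. Hence $\pi_{-j}\K(B,A)=0$.
\end{proof}

\section{Sheaves of cycles}

Let $p\colon U\to T$ be a map into a compactum, let $V\subset U$ be open, and let $C=C_*(U,V;G)$ be the relative singular chain complex. For any set $W\subset T$ put
$$C_W=C_*\big(U\setminus p^{-1}(W),V\setminus p^{-1}(W);G\big)\subset C.$$
Thus $C_W=\bigcap_{y\in W}C_{\{y\}}$. Let $\G$ be the sheaf associated with $W\mapsto C/C_W$.

\begin{lem}\label{G}
We have $\G(A)\simeq C/C_A$ for every closed $A\subset T$, and $\G$ is positive. If the fibers of $p$ are $G$-homological $Z_k$-sets, then the stalks of $\G$ are $(k+1)$-connective.
\end{lem}

\begin{proof}
Since singular simplices have compact images, $C_A$ is the union of the complexes $C_W$ over the neighborhoods $W$ of $A$. For closed $A,B$ we have $C_{A\cup B}=C_A\cap C_B$, and $C_A+C_B\to C_{A\cap B}$ is a quasi-isomorphism by the theorem on small simplices. So $A\mapsto C/C_A$ has the properties in (S2). If $A\subset B$, then $\G(B,A)\simeq C_A/C_B$ is concentrated in non-negative degrees. Finally, for any closed $P\subset U$ there is an exact sequence
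\begin{equation}\label{les}
H_j(U,U\setminus P)\to H_j\big(C/C_*(U\setminus P,V\setminus P)\big)\to H_{j-1}(V,V\setminus P),
\end{equation}
with coefficients in $G$. Taking $P=p^{-1}(y)$ gives the last assertion.
\end{proof}

The next lemma is known (see \cite{dw}, \cite{bck}).

\begin{lem}\label{codim}
If all points of a space $X$ are $G$-homological $Z_k$-sets, then every compactum $B\subset X$ with $\dim B\le d$ is a $G$-homological $Z_{k-d}$-set.
\end{lem}

\begin{proof}
Let $U\subset X$ be open, let $V=\emptyset$, and let $p$ be the restriction to $U$ of an embedding of $X$ in the Hilbert cube $T$. By Lemmas \ref{G} and \ref{pos}(3), the sheaf $\Sigma^{d-k-1}\G|B$ is positive. So $H_j(U,U\setminus B;G)=\pi_j\G(B)=0$ for $j\le k-d$.
\end{proof}

For the rest of the section we assume that
\begin{enumerate}
\item[$(*)$] $n\ge1$, the fibers of $p$ are $G$-homological $Z_{n+1}$-sets, and either $G=\Q$ or $\dim T<\infty$.
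\end{enumerate}

Fix a cycle $z\in C_n$, and let $N(\Delta^q)$ be the complex of simplicial chains of the standard simplex. The homomorphisms $c\colon N(\Delta^q)\to C$ of degree $n+1$ are the $q$-simplices of a simplicial abelian group $E$. Put $dc=\partial c+(-1)^nc\partial$. Let $\hat z\colon N(\Delta^q)\to C$ send each vertex to $z$ and all other faces to $0$. For $W\subset T$ define
\begin{align*}
E(W)&=\{c\in E: dc-\hat z\text{ takes values in }C_W\},\\
D(W)&=\{c\in E: dc\text{ takes values in }C_W\}.
\end{align*}
A vertex of $E(W)$ is a chain $c$ with $z-\partial c\in C_W$, that is, a way of pushing $z$ off $p^{-1}(W)$.

Reduction modulo $C_W$ maps $D(W)$ onto the simplicial group of chain maps $N(\Delta^\bullet)\to\Sigma^{-n-1}(C/C_W)$, with contractible kernel. Hence there is a natural equivalence
$$D(W)\simeq\Omega^\infty\Sigma^{-n-1}(C/C_W).$$
Let $D^0(W)$ be the component of $0$ in $D(W)$, and let $\D$ be the sheaf of spectra associated with $D^0$. By Lemma \ref{G}, the stalks of $\Sigma^{-n-1}\G$ are $1$-connective. So (S1) gives
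\begin{equation}\label{D}
\D\simeq\Sigma^{-n-1}\G,
\end{equation}
and $D^0\to D$ induces an equivalence of the associated sheaves of spaces.

Write $\|\cdot\|$ for the geometric realization which ignores degeneracies. It is naturally equivalent to the usual one. Let $\J$ be the sheaf associated with the presheaf of joins $W\mapsto S^n*\|E(W)\|$.

\begin{pro}\label{J}
Under the assumption $(*)$, the sheaf $\J$ is soft.
\end{pro}

The rational case rests on the following natural form of two classical theorems. We denote by $\tilde\Q[P]$ the reduced simplicial vector space spanned by a pointed simplicial set $P$, and by $L_s(M)$ the part of degree $s$ of the free Lie algebra on $M$. Both $\Sym^s$ and $L_s$ are applied degreewise. In characteristic zero they are natural retracts of the $s$-th tensor power, which corresponds to the $s$-th smash power of spectra.

\begin{lem}\label{rat}
\begin{enumerate}
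\item For connected simplicial $\Q$-vector spaces $M$ there is a natural equivalence $\Sigma^\infty M\simeq\bigoplus_{r\ge1}\Sym^rM$.
\item For connected pointed simplicial sets $P$ such that $\tilde H_*(P;\Z)$ is a $\Q$-vector space, there is a natural fiber sequence of connected spaces
$$\Phi\to\Sigma P\to\Omega^\infty\Sigma^\infty\Sigma P$$
and a natural equivalence of pointed spaces $\Omega\Phi\simeq\bigoplus_{s\ge2}L_s(\tilde\Q[P])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The reduced integral homology of $M$ is rational, so $\Sigma^\infty M\simeq\tilde\Q[M]$. Consider the natural homomorphisms of augmented simplicial rings
$$\Q[M]\xrightarrow{\ \exp\ }\prod_{r\ge0}\Sym^rM\longleftarrow\bigoplus_{r\ge0}\Sym^rM,$$
where $\exp[m]=\sum_r m^r/r!$. By the K\"unneth formula, $\pi_*\Sym^rM$ is the $r$-th graded symmetric power of $\pi_*M$, which vanishes in degrees $<r$. So the right arrow is an equivalence. By the Milnor--Moore theorem \cite{mm}, $\pi_*\Q[M]=H_*(M;\Q)$ is the free graded commutative algebra on the Hurewicz image of $\pi_*M$. The map $\exp$ takes the Hurewicz image of a class $x$ to $x$ plus decomposable elements. So it is an equivalence too. Now pass to the augmentation ideals.

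(2) Let $M=\tilde\Q[P]\simeq\Sigma^\infty P$. Milnor's free simplicial group $\Gamma$ on $P$ is a natural model of $\Omega\Sigma P$. Its degreewise Malcev completion is $\hat\Gamma=\prod_{s\ge1}L_s(M)$ with the Campbell--Hausdorff product. Since $\Gamma$ is connected and free, the natural homomorphism $\Gamma\to\hat\Gamma$ induces an isomorphism $\pi_*\Gamma\otimes\Q\cong\pi_*\hat\Gamma$ by Quillen's theorem \cite[Part I, \S3]{qu}. The space $\Sigma P$ is simply connected with rational homology, so $\pi_*\Gamma$ is already rational. Thus $\Gamma\to\hat\Gamma$ is an equivalence.

The projection $\hat\Gamma\to M$ is a surjective homomorphism with kernel $\hat\Gamma'=\prod_{s\ge2}L_s(M)$. Passing to classifying spaces gives the fiber sequence, with $\Phi=B\hat\Gamma'$. Since $L_s(M)$ is $(s-1)$-connected, the inclusion of $\bigoplus_{s\ge2}L_s(M)$ in $\hat\Gamma'$ is an equivalence.
\end{proof}

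For other coefficients we use two Goodwillie towers \cite{go2}, \cite{go3}.

\begin{itemize}
\item[(T1)] For $1$-connective spectra $M$, the spectrum $\Sigma^\infty\Omega^\infty M$ maps naturally to a tower with layers $(M^{\wedge r})_{h\mathfrak S_r}$, $r\ge1$. The fiber of the map to the $r$-th stage is $r$-connective; see \cite{ak}.
\item[(T2)] Every simply connected pointed space $P$ maps naturally to a tower of connected spaces with layers $\Omega^\infty\big(\partial_s\wedge(\Sigma^\infty P)^{\wedge s}\big)_{h\mathfrak S_s}$, $s\ge1$. Here $\partial_s$ is a fixed $\mathfrak S_s$-spectrum whose underlying spectrum is a wedge of spheres of dimension $1-s$ \cite{jo}. The fiber of the map to the $s$-th stage is $(s-1)$-connected.
\end{itemize}

\begin{proof}[Proof of Proposition $\ref{J}$]
By Lemma \ref{G}, every point of $T$ has an open neighborhood $W$ such that $E(W)$ contains a vertex. Translation by this vertex identifies the presheaves $D$ and $E$ over $W$. For pointed spaces $P$ we have $S^n*P\simeq\Sigma^{n+1}P$ naturally. So $\J$ is locally equivalent to $\J^0=a(\Sigma^{n+1}D^0)$, where $D^0$ is regarded as a presheaf of pointed spaces. By Lemma \ref{soft}(1) it suffices to show that $\J^0$ is soft. Put
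$$\K=a\big(\Sigma^\infty\Sigma^{n+1}D^0\big).$$
The stalks of $\K$ are $2$-connective.

\emph{Claim. The sheaf $\K$ is positive.}

By \eqref{D} and Lemmas \ref{G} and \ref{pos}(2), each of the sheaves
$$\Sigma^{n+1}\D^{\wedge r}\simeq\G\wedge\D^{\wedge(r-1)},\qquad r\ge1,$$
is positive. If $G=\Q$, apply Lemma \ref{rat}(1) to each $D^0(W)$. It shows that $\K$ is a retract of the direct sum of these sheaves, so $\K$ is positive. If $\dim T<\infty$, apply (T1) and take $r\ge\dim T$. It shows that $\K$ is a finite extension of the sheaves $(\Sigma^{n+1}\D^{\wedge i})_{h\mathfrak S_i}$, $i\le r$, and of a sheaf with $r$-connective stalks. All of them are positive by Lemma \ref{pos}(1),(3). This proves the claim.

Suppose $G=\Q$. Lemma \ref{rat}(2), applied to $P=\Sigma^nD^0(W)$, gives a fiber sequence
$$a\Phi\to\J^0\to\Omega^\infty\K$$
of sheaves with connected stalks. The base is soft by the claim. Moreover, $\Omega\,a\Phi\simeq\Omega^\infty\mathcal L$, where $\mathcal L$ is a retract of
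$$\bigoplus_{s\ge2}(\Sigma^{-1}\K)^{\wedge s}\simeq\bigoplus_{s\ge2}\K\wedge\Sigma^{-s}\K^{\wedge(s-1)}.$$
The stalks of $\Sigma^{-s}\K^{\wedge(s-1)}$ are $(s-2)$-connective, so $\mathcal L$ is positive by Lemma \ref{pos}. Hence $a\Phi$ is soft by Lemma \ref{soft}(3), and $\J^0$ is soft by Lemma \ref{soft}(2).

Suppose now $\dim T<\infty$, and apply (T2) to $P=\Sigma^{n+1}D^0(W)$. The sheaves $\partial_s\wedge\K^{\wedge(s-1)}$ have connective stalks. Therefore $(\partial_s\wedge\K^{\wedge s})_{h\mathfrak S_s}$ is positive, and all layers of the sheafified tower are soft. By Lemma \ref{soft}(2) and induction, so are all its stages. For $s\ge\dim T$ the fiber of the map from $\J^0$ to the $s$-th stage is soft by Lemma \ref{soft}(4). One more application of Lemma \ref{soft}(2) completes the proof.
\end{proof}

\section{Carriers of minimal dimension}

We keep the notation of Section 3, and first turn sections into cycles.

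\begin{lem}\label{sel}
Let $S\subset T$ be closed, and let $t\colon S\to\|E\|$ be a map with $t(y)\in\|E(\{y\})\|$ for all $y\in S$. Then $z$ is homologous in $C$ to a cycle from $C_S$.
\end{lem}

\begin{proof}
The set $t(S)$ lies in a finite subcomplex $K$ of $\|E\|$. The second barycentric subdivision $K''$ of $K$ is a simplicial complex. Let $\rho\colon C_*(K'')\to C_*(K)$ be the last vertex chain map. It sends vertices to vertices, and it sends the chains of the subdivision of any subcomplex to chains of that subcomplex.

For a vertex $v$ of $K''$ let $B_v$ be the preimage under $t$ of the barycentric star of $v$. These sets form a finite closed cover of $S$. Put $B_\sigma=\bigcap_{v\in\sigma}B_v$. This set is empty unless $\sigma$ is a simplex of $K''$. If $y\in B_\sigma$, then $\sigma$ is a face of the smallest simplex containing $t(y)$, so $\sigma\subset\|E(\{y\})\|$. Hence $\rho(\sigma)$ is a combination of simplices of $E(B_\sigma)$.

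For a $q$-simplex $c$ of $E$ let $\ev(c)=c(\Delta^q)\in C_{n+q+1}$, and extend $\ev$ linearly. Put $b(\sigma)=\ev(\rho(\sigma))$. The definition of $E(B_\sigma)$ gives the following congruences modulo $C_{B_\sigma}$:
$$\partial b(\sigma)\equiv z\ \text{ if }\dim\sigma=0,\qquad
\partial b(\sigma)+(-1)^nb(\partial\sigma)\equiv0\ \text{ if }\dim\sigma>0.$$
They say that the image of $z$ in the total \v{C}ech complex $\prod_\sigma\Sigma^{-\dim\sigma}(C/C_{B_\sigma})$ is the boundary of $b$. By Lemma \ref{G} and the Mayer--Vietoris property, the map from $C/C_S$ to this total complex is a quasi-isomorphism. So $z$ is a boundary in $C/C_S$.
\end{proof}

\begin{pro}\label{ext}
Assume $(*)$. For every closed $A\subset T$ and every map $g\colon A\to S^n$ there is an open set $O\supset A$ such that $g$ extends over $O$ and the class of $z$ comes from $H_n\big(p^{-1}(O),V\cap p^{-1}(O);G\big)$.
\end{pro}

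\begin{proof}
Consider the following space over $T$:
$$\mathbf E=\big\{(y,e)\in T\times(S^n*\|E\|): e\in S^n*\|E(\{y\})\|\big\}.$$
Every point of $S^n*\|E(W)\|$ defines a constant section of $\mathbf E$ over $W$. By (S3) we obtain maps of sheaves
$$\Gamma_{T\times S^n}\to\J\to\Gamma_{\mathbf E}$$
whose composition is induced by the inclusion $T\times S^n\subset\mathbf E$.

Extend $g$ over a neighborhood of $A$. It then defines an element of $\pi_0\Gamma_{T\times S^n}(A)$, whose image in $\pi_0\J(A)$ extends over $T$ by Proposition \ref{J}. So $\mathbf E$ has a continuous section $s$ over $T$ which, on a neighborhood $W$ of $A$, is joined to $g$ by a homotopy of sections $h_\tau$, with $h_0=s$ and $h_1=g$. Let $u\colon T\to\I$ be a function supported in $W$ and equal to $1$ on $A$. Replacing $s(y)$ by $h_{u(y)}(y)$ on $W$, we may assume that $s|A=g$.

Let $\lambda\colon T\to\I$ be the join coordinate of $s$, with $\lambda=0$ corresponding to $S^n$. Put $O=\{y:\lambda(y)<1/2\}$. On $O$, the $S^n$-coordinate of $s$ is an extension of $g$. On $S=T\setminus O$, the $\|E\|$-coordinate of $s$ satisfies the hypothesis of Lemma \ref{sel}. So $z$ is homologous to a cycle from $C_S$, as required.
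\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Choose an open pair $(U_0,V_0)$ whose closure is compact and contained in $(U,V)$, and such that $z$ comes from a class $z_0\in H_n(U_0,V_0;G)$. Put $T=p(\overline{U}_0)$, and let $P_1,P_2,\dots$ be the $G$-homological $Z_n$-sets to be avoided.

Choose a countable base of $T$. On each finite union of closures of basic sets there are only countably many homotopy classes of maps to $S^n$. Hence there is a sequence of maps $g_i\colon A_i\to S^n$, with $A_i\subset T$ closed, such that every map from a closed subset of $T$ to $S^n$ is homotopic to a restriction of some $g_i$.

We construct open pairs $(U_i,V_i)$, classes $z_i\in H_n(U_i,V_i;G)$ and open sets $O_i\supset A_i$ in $T$ satisfying the following conditions:
\begin{itemize}
\item $(\overline U_i,\overline V_i)\subset(U_{i-1},V_{i-1})$, and $z_i$ maps to $z_{i-1}$;
\item $\overline U_i\cap P_i=\emptyset$ and $p(\overline U_i)\subset O_i$;
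\item $g_i$ extends over $O_i$.
\end{itemize}
Suppose $z_{i-1}$ has been found. By \eqref{les}, it comes from a class of the pair $(U_{i-1}\setminus P_i,V_{i-1}\setminus P_i)$. The restriction of $p$ to this pair satisfies $(*)$. Proposition \ref{ext}, applied to $g_i$, gives $O_i$ and a representing cycle lying over $O_i$. Take for $(U_i,V_i)$ a sufficiently small open neighborhood of the supports of this cycle and of its boundary.

Let $F=\bigcap\overline U_i$ and $F_0=\bigcap\overline V_i$. The pairs $(U_i,V_i)$ form a neighborhood base of $(F,F_0)$. So $(F,F_0)$ is a carrier of $z$, and it misses every $P_i$. Since $p(F)\subset O_i$ for all $i$, every map from a closed subset of $p(F)$ to $S^n$ is homotopic to one which extends over $p(F)$. By the Homotopy Extension Theorem it extends itself. Therefore $\dim p(F)\le n$.
\end{proof}

\section{General position properties}

\begin{proof}[Proof of Theorem $\ref{gp}$]
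We may assume $n\le m$. The class $z$ has a carrier $(F,F_0)$ with $\dim F\le n$. This is obvious if $n=0$, and otherwise follows from Theorem \ref{main} because $n+m\ge n+1$. By Lemma \ref{codim}, $F$ is a $G$-homological $Z_m$-set. So, by \eqref{les}, $w$ is represented by a cycle missing $F$. The complement of its support is a neighborhood of $F$, and hence contains a cycle representing $z$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{nil}$]
The first item follows from Theorem \ref{gp}. For integral classes, clear the denominators in the rational cycles and in the homologies joining them to $z$ and $w$.

For the second item, let $U\ne\emptyset$ be open with $\overline U$ compact. We show that $\overline U$ is strongly infinite-dimensional. All homology below is rational. Put $W_k=\R^k\setminus[-1/2,1/2]^k$. We construct functions $g_1,g_2,\dots$ on $\overline U$ and classes $z_k\in H_k(U,V_k)$, where $g^k=(g_1,\dots,g_k)$ and $V_k=U\cap(g^k)^{-1}(W_k)$, such that
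$$g^k_*z_k\ne0\quad\text{in }H_k(\R^k,W_k).$$

Let $z_0$ be the class of a point. Given $z_k$, use Theorem \ref{gp} to represent it by two cycles $c_+$ and $c_-$ with disjoint supports. Then $c_+-c_-=\partial b+v$, where $b$ is a chain in $U$ and $v$ is a chain in $V_k$. Choose $g_{k+1}$ equal to $\pm1$ on the support of $c_\pm$. Then $b$ is a cycle modulo $V_{k+1}$. Let $z_{k+1}$ be its class. By excision,
$$H_k(W_{k+1},W_k\times\R)\cong H_k(\R^k,W_k)\oplus H_k(\R^k,W_k).$$
The boundary operator of the triple $(\R^{k+1},W_{k+1},W_k\times\R)$ sends $g^{k+1}_*z_{k+1}$ to $(g^k_*z_k,-g^k_*z_k)\ne0$. This completes the induction.

Let $L_i$ be any partition in $\overline U$ between $\{g_i\le-1/2\}$ and $\{g_i\ge1/2\}$, $i\ge1$. Choose functions $h_i$ which are negative on the first set, positive on the second, and vanish only on $L_i$. If $\bigcap L_i=\emptyset$, then by compactness some $h^k=(h_1,\dots,h_k)$ omits $0$. The linear homotopy from $g^k$ to $h^k$ maps $V_k$ into $\R^k\setminus\{0\}$. So $g^k_*z_k$ vanishes in $H_k(\R^k,\R^k\setminus\{0\})\cong H_k(\R^k,W_k)$, a contradiction. Thus these pairs form an infinite essential family.
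\end{proof}

\begin{proof}[Proof of Corollary $\ref{product}$]
Let $X\times Y$ be the Hilbert cube. By the K\"unneth formula,
$$H_*(X,X\setminus\{x\};\Q)\otimes H_*(Y,Y\setminus\{y\};\Q)=0$$
for all $x$ and $y$. So one of the factors has trivial rational local homology at every point, and Theorem \ref{nil}(2) applies to it.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{light}$]
Let $p$ be a $0$-dimensional map of $\I^d$ and let $1\le n\le d-2$. Identify the interior of $\I^d$ with $\R^d$. By Alexander duality the fibers of $p|\R^d$ are $\Q$-homological $Z_{d-1}$-sets. So a non-zero class in $H_n(\R^d,\R^d\setminus\R^{d-n};\Q)$ has a carrier $(F,F_0)$ with $\dim p(F)\le n$. Since $\check H_n(F,F_0;\Q)\ne0$, we have $\dim F\ge n$. A $0$-dimensional map of compacta does not lower dimension, so $\dim p(F)=n$.
\end{proof}

A closed set $A$ in an $ANR$ is a \emph{$Z_k$-set} if every map of $\I^k$ can be approximated by maps missing $A$. We use the following result from \cite{dw}, \cite{bck}:
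\begin{enumerate}
\item[(Z)] for $k\ge2$, a closed subset of an $ANR$ is a $Z_k$-set if and only if it is both a $Z_2$-set and a homological $Z_k$-set.
\end{enumerate}
The next proof combines Theorem \ref{main} with the argument of Daverman and Walsh.

\begin{pro}\label{dense}
Let $2\le n<\infty$ and $2\le m\le\infty$. Let $X$ be a locally compact $ANR$ with the disjoint disks property whose points are homological $Z_{n+m}$-sets. Suppose that either $G=\Q$, or $G=\Z$ and $\dim X<\infty$. Then every map $\I^n\to X$ can be approximated by maps whose images are both $Z_2$-sets and $G$-homological $Z_m$-sets.
\end{pro}

\begin{proof}
By the disjoint disks property and Baire's theorem, $C(\I^2,X)$ contains two dense sequences of embeddings, all with pairwise disjoint images. Let $P_1,P_2,\dots$ be the images of the first sequence. Each $P_i$ is a $Z_2$-set because it misses the second sequence. By Lemma \ref{codim} and (Z), it is a $Z_{n+m-2}$-set, hence both a $Z_n$-set and a homological $Z_m$-set.

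Fix a countable base of $X$ closed under finite unions. For basic sets $V\subset U$ and finite $j$ with $1\le j\le m$, the group $H_j(U,V;G)$ is countable. For each of its elements use Theorem \ref{main} to choose a carrier of dimension $\le j$ missing $\bigcup P_i$. We obtain countably many compacta $F_k$. Each is a $Z_2$-set, and a homological $Z_n$-set by Lemma \ref{codim}. So each is a $Z_n$-set.

By Baire's theorem, the maps $f\colon\I^n\to X$ missing all $P_i$ and all $F_k$ are dense. For such an $f$, the set $A=f(\I^n)$ is a $Z_2$-set. Let $U$ be open and $1\le j\le m$. Every class in $H_j(U,U\setminus A;G)$ comes from a basic pair contained in $(U,U\setminus A)$, and so has a carrier missing $A$. It is therefore represented by a cycle in $U\setminus A$, and is zero. The case $j=0$ follows from (Z).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{dd}$]
By Proposition \ref{dense} and (Z), every map of $\I^n$ can be approximated by one whose image is a $Z_m$-set. Any map of $\I^m$ can then be moved off this image.
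\end{proof}

\section{Integral coefficients}

By the examples of Dranishnikov \cite{dr1} and Dydak--Walsh \cite{dyw}, for every $d\ge5$ there is a cell-like map of $S^d$ onto an infinite-dimensional compactum. Such compacta show that Theorem \ref{main} is sharp in two respects.

\begin{pro}\label{sharp}
Let $f\colon S^d\to X$ be a cell-like map onto an infinite-dimensional compactum, $d\ge5$. Then all points of $X$ are homological $Z_{d-1}$-sets. However, if $(n,G)=(d-2,\Z)$ or $(n,G)=(d-1,\Q)$, then some class $z\in H_n(U,V;G)$ of an open pair in $X$ has no carrier of dimension $\le n$.
\end{pro}

\begin{proof}
The map $f^{-1}(U)\to U$ is a weak homotopy equivalence for every open $U\subset X$, see \cite{la}. Together with duality in $S^d$ and the Vietoris--Begle theorem, this gives
\begin{equation}\label{dual}
H_j(U,U\setminus A;G)\cong\check H_c^{d-j}(U\cap A;G)
\end{equation}
for every closed $A\subset X$. The first assertion follows.

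Suppose that all classes of degree $n$ have carriers of dimension $\le n$. Choose such carriers for the countably many classes of pairs from a countable base closed under finite unions. Their union has dimension $\le n$, so it lies in a $G_\delta$-set $N$ with $\dim N\le n$.

Let $A\subset X\setminus N$ be compact. As in the proof of Proposition \ref{dense}, $H_n(U,U\setminus A;G)=0$ for all open $U$. By \eqref{dual}, $\dim_GA\le d-n-1$. So $\dim_\Z A\le1$ in the first case and $\dim_\Q A\le0$ in the second. In both cases $\dim A\le1$. Since $X\setminus N$ is $\sigma$-compact, we get $\dim X\le n+2$, a contradiction.
\end{proof}

These examples have non-trivial local homology, so they do not bear on the Daverman--Walsh problem itself. Let $X$ be as in the question of Banakh and Valov: a compact $AR$ with the disjoint disks property which is $AP(n,0)$ for all $n$. By Proposition \ref{dense}, every map $\I^n\to X$ can be approximated by maps whose image $A$ is a $Z_2$-set such that all groups $H_j(U,U\setminus A;\Z)$ are torsion. By (Z) and Toru\'nczyk's theorem, $X$ is the Hilbert cube if and only if these groups can always be made zero. This leads to the following question.

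\begin{question}
Let $X$ be a locally compact $ANR$ with $H_*(X,X\setminus\{x\};\Z)=0$ for all $x$, and let $\ell$ be a prime. Does every class in $H_n(U,V;\Z/\ell)$, for $(U,V)$ an open pair in $X$, have a finite-dimensional carrier?
\end{question}

\end{document}
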